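\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{pro}[df]{Proposition}
\newtheorem{rema}[df]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[An idempotent theorem]{An idempotent theorem for\\ Lie algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach module over a nilpotent Lie algebra splits along every partition of its Taylor joint spectrum into two closed sets. For an arbitrary finite dimensional complex Lie algebra we determine the partitions along which all Banach modules split: the only obstructions are finite dimensional modules of length two. The proof rests on a generation theorem, which also characterizes the Taylor spectrum by three axioms.
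\end{abstract}
\maketitle

\section{Introduction}

Let us begin with the definition of the joint spectrum. Let $L$ be a finite dimensional complex solvable Lie algebra and $E$ a Banach $L$-module, that is, a Banach space on which $L$ acts by bounded operators. If $f$ is a character of $L$, let $E(f)$ be the space $E$ with the action $x+f(x)$. Then
$$
Sp(L,E)=\{f : H_*(L,E(-f))\neq 0\}.
$$
This set was introduced by Boasso and Larotonda \cite{BL} and, for nilpotent $L$, by Fainshtein \cite{F}. For commutative $L$ it is the spectrum of Taylor \cite{T1}. It is compact, it is not empty when $E\ne0$, and it has the projection property for ideals \cite{BL,O}.

One classical property is missing from this list: a disconnected spectrum should decompose the space. For one operator this is the theorem of Riesz. For commuting operators it is Taylor's form of the Shilov idempotent theorem \cite[Theorem 4.9]{T2}. It does not reduce to the case of one operator. For instance, if the spectrum consists of a sphere of $\C^2$ and its centre, every rational function without poles on it maps it onto a connected set.

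Taylor obtained the decomposition from his functional calculus. Dosi \cite{D1} extended that calculus to nilpotent $L$, under the hypothesis that $L^2=[L,L]$ acts by nilpotent operators, and in \cite{D2} he records the general case as unsettled. The hypothesis is a real restriction. On the $\ell^1$ space spanned by the monomials $s^iz^k$, with weights $i!/(i+k)!$, the operators $z\partial_s$, $s$ and $z$ are bounded and span a Heisenberg algebra, and the commutator $z$ is injective. As far as we know, the decomposition theorem has been open even for this Lie algebra.

In section 3 we prove it with no restriction on the module (Theorem \ref{shilov}).

\smallskip
\emph{If $L$ is nilpotent and $Sp(L,E)$ is the disjoint union of two closed sets $K_1$ and $K_2$, then $E=E_1\oplus E_2$, where the $E_i$ are closed submodules and $Sp(L,E_i)=K_i$.}
\smallskip

For solvable algebras this statement is false: the two dimensional example of \cite[Section 2]{BL} is indecomposable and its spectrum has two points. In section 4 we find the exact condition, for every finite dimensional complex Lie algebra. There we use a spectrum $\Sigma(L,E)$ whose points are finite dimensional simple modules. It equals $Sp(L,E)$ for nilpotent $L$, and Belti\c t\u a's spectrum \cite{Be} for solvable $L$. The result is the following (Theorem \ref{general}).

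\smallskip
\emph{Let $K_1$ and $K_2$ be disjoint compact sets of simple modules. Every Banach module with $\Sigma(L,E)\subseteq K_1\cup K_2$ splits along this partition if and only if $\Ext^1_L(M_1,M_2)=\Ext^1_L(M_2,M_1)=0$ for all $M_i\in K_i$.}
\smallskip

We deduce that, for solvable $L$, a module splits along two closed parts of $Sp(L,E)$ whenever they are disjoint modulo the group generated by the roots.

Our proof uses no functional calculus in several variables. We show that every module over a nilpotent algebra is obtained from the characters in its spectrum by means of extensions, direct summands and small perturbations (Theorem \ref{gen}), and that decomposability survives these three operations. To do so we must replace modules by complexes on which $L$ acts up to homotopy. These are studied in section 2. Section 5 contains applications, among them a continuity theorem and an axiomatic description of the spectrum.

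Several of the tools are adapted from other subjects. Twisted complexes and their inductive construction come from Toledo and Tong \cite{TT}; see \cite{AC} for Lie algebras. The iteration in Proposition \ref{stab} is the usual one for nonlinear exact sequences, cf.\ \cite{H}. Theorem \ref{gen} is modelled on the thick subcategory theorem of Hopkins and Neeman \cite{Ne}.

\section{The joint spectrum for twisted complexes}

In this section and in the next one, $L$ is nilpotent of dimension $n$. Let $\Omega=\wedge L^*$, let $d$ be its Chevalley--Eilenberg differential, and let $\iota_x$ be the contraction with $x\in L$. Brackets of operators are graded. Exactness is always meant in the algebraic sense, and no subspace is assumed to be complemented. We shall often use the following fact, cf.\ \cite[Section 2]{T1}.

\smallskip
(O) \emph{If a sequence $E_0\to E_1\to E_2$ of Banach spaces is exact and its second map has closed range, then every sufficiently close pair of operators with zero composition is exact.}
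\smallskip

A \emph{graded space} is a family $X=(X^k)_{k\in\mathbb Z}$ of Banach spaces with $X^k=0$ for large $k$. It is \emph{bounded} if only finitely many $X^k$ are nonzero, and \emph{projective} if each $X^k$ is isomorphic to a space $\ell^1(I)$.

Let $\cH^r(X,Y)$ be the space of graded $\Omega$-linear maps $\Omega\otimes X\to\Omega\otimes Y$ of total degree $r$ which are continuous in each degree. Such a map is an arbitrary family of bounded \emph{components}
$$
X^k\to\wedge^pL^*\otimes Y^{k+r-p}.
$$
We call $p$ the \emph{form degree} and $k-p$ the \emph{level} of this component. We write $\beta_\ell$ and $\beta_{>\ell}$ for the parts of $\beta$ of level $\ell$ and of level $>\ell$. For composable components $\alpha$ and $\beta$,
\begin{equation}\label{lev}
\operatorname{level}(\alpha\beta)=\operatorname{level}\alpha-\deg\beta=\operatorname{level}\beta-(\text{form degree of }\alpha).
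\end{equation}

Let $A\in\cH^1(X,X)$, and denote by $A^{(p)}$ its part of form degree $p$. If $D=d+A$ satisfies $D^2=0$, then $(X,A^{(0)})$ is a complex, which we call the underlying complex. When we say that $X$ is exact in some degree, we refer to it.

\begin{df}
A twisted complex is a graded space $X$ together with an operator $D=d+A$ as above, such that $D^2=0$ and $X$ is exact in all sufficiently negative degrees. Its spectrum $Sp(X)$ is the set of characters $f$ for which $(\Omega\otimes X,D-f)$ is not exact, where $f$ acts by exterior multiplication.
\end{df}

Let us give two examples. A Banach module $E$, placed in degree $0$, is a twisted complex, $D$ being the differential of its cochain complex. Since $L$ is unimodular, Poincar\'e duality gives $Sp(E)=Sp(L,E)$. The operator $[D-f,\iota_x]$ is the sum of $x-f(x)$ and a commuting nilpotent operator. Therefore
\begin{equation}\label{fwd}
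f\in Sp(L,E)\ \Longrightarrow\ f(x)\in Sp(x)\quad(x\in L).
\end{equation}
Secondly, a \emph{scalar complex of weight $f$} is a bounded twisted complex with $D=d+A^{(0)}+f$. By the same argument its spectrum is contained in $\{f\}$. By the K\"unneth formula it equals $\{f\}$ unless the complex is exact.

If $X$ and $Y$ are twisted complexes, $\cH(X,Y)$ is a complex with differential $\partial\beta=D_Y\beta-(-1)^{\deg\beta}\beta D_X$. By \eqref{lev},
\begin{equation}\label{top}
(\partial\beta)_\ell=A_Y^{(0)}\beta_\ell+(\text{terms linear in }\beta_{>\ell}).
\end{equation}
Thus the maps of level $\le m$ form a subcomplex $\cH_{\le m}$. The quotient $\cH_{>m}$ has finitely many components in each degree, so it is a complex of Banach spaces.

Twisted complexes are differential graded $\Omega$-modules, and they are closed under shifts and cones. With the morphisms $H^0\cH(X,Y)$ they form a triangulated category. Let $\cD(L)$ be its quotient by the exact twisted complexes. Filtering by form degree, we see that if $X$ is exact in degrees $<b$, then so is $(\Omega\otimes X,D-f)$. Hence $X\mapsto H^*(\Omega\otimes X,D-f)$ is a cohomological functor on $\cD(L)$. It follows that $Sp$ is invariant under isomorphisms and shifts in $\cD(L)$, that $Sp(X\oplus Y)=Sp(X)\cup Sp(Y)$, and that $Sp(Y)\subseteq Sp(X)\cup Sp(Z)$ for every triangle $X\to Y\to Z\to X[1]$.

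Every object of $\cD(L)$ is isomorphic to a bounded one. Indeed, if $X$ is exact in degrees $\le m$, then $X^{<m}\oplus\ker (A^{(0)}|X^m)$ is an exact twisted subcomplex, and we may divide by it.

\begin{pro}\label{lift}
Let $P$ and $C$ be twisted complexes, with $P$ projective. If $C$ is exact in degrees $\le m+r$, then $\cH_{\le m}(P,C)$ is exact in degree $r$. If $C$ is exact, so is $\cH(P,C)$. Consequently $\Hom_{\cD(L)}(P,Y)=H^0\cH(P,Y)$ for every $Y$.
\end{pro}

\begin{proof}
Let $\beta$ be a cocycle of degree $r$ whose highest level is $\ell\le m$. By \eqref{top}, $\beta_\ell$ takes values in $\Omega\otimes\ker(A^{(0)}|C^{\ell+r})$. By exactness and the lifting property of $\ell^1(I)$, we have $\beta_\ell=A^{(0)}\gamma_\ell$ for some $\gamma_\ell$ of level $\ell$. Then $\beta-\partial\gamma_\ell$ has level $<\ell$, and descending induction gives $\beta=\partial\gamma$. For large $m$ we have $\cH_{\le m}=\cH$, which proves the second assertion. The third is a formal consequence of it.
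\end{proof}

An \emph{enlargement} of a twisted complex $X$ is a twisted complex $C=P\oplus X$ which has $X$ as a subcomplex and in which $P$ is projective. Then $P=C/X$ is a twisted complex and there is a triangle $X\to C\to P\to X[1]$.

We shall construct enlargements by solving an equation. Let $P$ be a projective graded space, $C=P\oplus X$, and $q\colon C\to P$ the projection. For $\xi\in\cH^1(P,C)$ put
$$
D_C=d+A_X+\xi q,\qquad D_P=d+q\xi,
$$
and let $\partial_\xi\beta=D_C\beta-(-1)^{\deg\beta}\beta D_P$. The operator $D_C^2$ is $\Omega$-linear and vanishes on $X$, so $D_C^2=F(\xi)q$ with $F(\xi)\in\cH^2(P,C)$. The equation is $F(\xi)=0$. Since $D_C$ commutes with its square and $qD_C=D_Pq$, we have for all $\xi$ and $\eta$
\begin{equation}\label{bianchi}
\partial_\xi F(\xi)=0,\qquad F(\xi+\eta)=F(\xi)+\partial_\xi\eta+\eta q\eta .
\end{equation}
Formula \eqref{top} holds for $\partial_\xi$ as well. By \eqref{lev}, both $F(\xi)_{>m}$ and the operators induced by $\partial_\xi$ on $\cH^r_{>m}(P,C)$, $r\ge0$, depend only on $\xi_{>m}$. Note that $\xi_{>m}$ involves only the spaces $P^k$ with $k>m$.

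\begin{pro}\label{compl}
Suppose that the spaces $P^k$, $k>m$, and $\xi_{>m}$ are given, that $F(\xi)_{>m}=0$, and that $C^{m+1}\to C^{m+2}\to C^{m+3}$ is exact. Then these data extend to an enlargement of $X$ which is exact in degrees $\le m+2$.
\end{pro}

\begin{proof}
Extend $\xi_{>m}$ by zero. By \eqref{bianchi} and \eqref{top}, $F(\xi)_m$ takes values in $\Omega\otimes\ker(A^{(0)}|C^{m+2})$. Hence $F(\xi)_m=-A^{(0)}\eta$ for some $\eta$ of level $m$, and then $F(\xi+\eta)_{\ge m}=0$. Now choose a space $P^m=\ell^1(I)$ and a surjection of it onto $\ker(A^{(0)}|C^{m+1})$, and take this surjection as the component of level $m$ on $P^m$. The hypotheses now hold with $m-1$ in place of $m$, and we continue by descending induction.
\end{proof}

Starting with $P=0$ and $m$ large, we see that every $X$ has an exact enlargement. So $X$ is isomorphic in $\cD(L)$ to the projective twisted complex $G=P[-1]$.

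For a module $E$ we may start with $m=-1$, and then $G^k=0$ for $k>0$. If $E'$ is another module, we get $\cH^{-1}(G,E')=0$, while the cocycles of $\cH^0(G,E')$ are the operators $G^0\to E'$ which induce a module map on $G^0/A^{(0)}G^{-1}=E$. Thus $\Hom_{\cD(L)}(E,E')$ is the space of bounded module maps.

A \emph{perturbation} of a bounded twisted complex $(X,D)$ is a twisted complex $X'=(X,D')$ on the same graded space. Its size is $\|D'-D\|$. For unbounded complexes we need a weaker notion. We say that a twisted complex $C'$ is \emph{$(m,\rho)$-close} to $C$ if $C'^k=C^k$ for $k>m$, $\|(A'-A)_{>m}\|<\rho$, and $C'$ is exact in degrees $\le m+2$.

\begin{pro}\label{usc}
Let $C$ be a twisted complex and $U$ an open set containing $Sp(C)$. For every sufficiently negative $m$ there is $\rho>0$ such that each $C'$ which is $(m,\rho)$-close to $C$ satisfies $Sp(C')\subseteq U$, and is exact if $C$ is exact.
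\end{pro}

\begin{proof}
Let $C$ be exact in degrees $\le b$, and let $m<b-2n-2$. By (O), applied to the finitely many degrees between $m+2$ and $b$, the complex $C'$ is exact in degrees $<b$ when $\rho$ is small. Taking $b$ large, we get the last assertion. In general, it follows that $(\Omega\otimes C',D'-f)$ is exact in degrees $<b$, for every $f$.

In total degrees $\ge b-1$ the operator $D'$ involves only components of level $>m$, so there it differs from $D$ by $O(\rho)$. There is therefore a number $R$ with the following property: if $\rho\le1$ and $\|f\|>R$, then $[D'-f,\iota_x]=[D',\iota_x]-f(x)$ is invertible in degrees $\ge b$ for a suitable unit vector $x$. Such an $f$ is not in $Sp(C')$. The characters $f\notin U$ with $\|f\|\le R$ form a compact set, and for them we apply (O) in the finitely many nonzero degrees $\ge b$.
\end{proof}

\begin{pro}\label{stab}
Let $C=P\oplus X$ be an enlargement of a bounded twisted complex $X$, and suppose that $\cH(P,C)$ is exact. Let $m$ be sufficiently negative and $\rho>0$. Then every sufficiently small perturbation $X'$ of $X$ has an enlargement $C'=P'\oplus X'$ such that $C'$ and $P'$ are $(m,\rho)$-close to $C$ and $P$.
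\end{pro}

\begin{proof}
Take $m$ such that $X$ vanishes and $C$ is exact in degrees $\le m+4$. By Proposition \ref{lift}, $\cH_{\le m}(P,C)$ is exact in degrees $3$ and $4$. Hence the complex of Banach spaces $\cH_{>m}(P,C)$ is exact in degrees $2$ and $3$. We work in this complex, and $c$ denotes constants independent of $X'$. By the open mapping theorem, for each $\beta$ of degree $2$ there is $\eta$ of degree $1$ such that
\begin{equation}\label{est}
\|\eta\|\le c\|\beta\|,\qquad\|\beta-\partial\eta\|\le c\|\partial\beta\| .
\end{equation}

Let $\delta$ be the size of the perturbation, and let $F'$ and $\partial'$ be formed with $X'$ instead of $X$. Let $\xi^0\in\cH^1_{>m}$ come from the given enlargement. Define inductively $\beta^j=F'(\xi^j)$ and $\xi^{j+1}=\xi^j-\eta^j$, where $\eta^j$ corresponds to $\beta^j$ as in \eqref{est}. Put $s_j=\delta+\|\xi^j-\xi^0\|$.

We have $\|\beta^0\|\le c\delta$, and $\|\partial'_{\xi^j}-\partial\|\le cs_j$ in degrees $1$ and $2$. The first identity of \eqref{bianchi} gives $\|\partial\beta^j\|\le cs_j\|\beta^j\|$. The second one gives
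$$
\beta^{j+1}=(\beta^j-\partial\eta^j)+(\partial-\partial'_{\xi^j})\eta^j+\eta^jq\eta^j .
$$
Thus $\|\beta^{j+1}\|\le c(s_j+\|\beta^j\|)\|\beta^j\|$. If $\delta$ is small, induction shows that $\|\beta^j\|\le2^{-j}\|\beta^0\|$ and that $s_j=O(\delta)$ uniformly in $j$. So the $\xi^j$ converge to some $\xi'$ with $F'(\xi')_{>m}=0$ and $\|\xi'-\xi^0\|=O(\delta)$.

By (O), the sequence $C^{m+1}\to C^{m+2}\to C^{m+3}$ defined by $\xi'$ is exact. Proposition \ref{compl} now provides $C'$. Since $P'$ coincides with $C'$ in degrees $\le m+4$, it is also exact in degrees $\le m+2$.
\end{proof}

\section{The idempotent theorem for nilpotent Lie algebras}

\begin{df}
A class $\cT$ of objects of $\cD(L)$ is saturated if it has the following properties.
\begin{enumerate}
\item[(i)] It contains $0$ and is closed under isomorphisms and direct summands.
\item[(ii)] If $X\to Y\to Z\to X[1]$ is a triangle and $X,Z\in\cT$, then $Y\in\cT$.
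\item[(iii)] If $X$ is bounded and all its shifts belong to $\cT$, then every sufficiently small perturbation of $X$ belongs to $\cT$.
\end{enumerate}
\end{df}

\begin{thm}[Generation]\label{gen}
Let $K$ be a set of characters, and let $\cT$ be a saturated class which contains all scalar complexes with weight in $K$. Then $\cT$ contains every $X$ with $Sp(X)\subseteq K$.
\end{thm}

\begin{proof}
We may suppose that $X$ is bounded, and we use induction on $n$. If $n=0$, either $X$ is exact or it is a scalar complex whose weight lies in $Sp(X)$.

Let $n>0$ and choose a central element $z\neq0$. If $L$ is not commutative, take it of the form $z=[x,y]$, in the last nonzero term of the lower central series. As $[d,\iota_z]=0$, the operator $Z=[D,\iota_z]=[A,\iota_z]$ belongs to the Banach algebra $\cH^0(X,X)$ and commutes with $D$. For $t\in\C$ consider the twisted complex
$$
X_t=\bigl(X\oplus\theta X,\ D+\theta(Z-t)\bigr),
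$$
where $\theta$ is an exterior variable of degree $1$. Up to a shift, it is the cone of $Z-t$.

\smallskip
\emph{Step 1: $X_t\in\cT$ for every $t$.}

Suppose first that no character takes the value $t$ at $z$. Then $z=[x,y]$ and $t\ne0$. Let $\mathcal Z$ be the Banach algebra of chain endomorphisms of the underlying complex of $X$, and $\mathcal N$ the ideal of those which are null homotopic by a bounded homotopy. For $u\in L$ let $a(u)=\iota_uA^{(1)}|X$. The parts of $D^2=0$ of form degrees $1$ and $2$ say that $a(u)\in\mathcal Z$ and that $a$ is a representation of $L$ modulo $\mathcal N$.

By the Kleinecke--Shirokov theorem, $a(z)$ is quasinilpotent in $\mathcal Z/\overline{\mathcal N}$. So $a(z)-t$ is invertible modulo $\overline{\mathcal N}$. It is then invertible modulo $\mathcal N$, because every element of $1+\overline{\mathcal N}$ is congruent modulo $\mathcal N$ to an invertible element. As $Z$ induces $a(z)$ on the underlying complex, $X_t$ is exact.

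Suppose now that $f(z)=t$ for a character $f$. Put $\bar L=L/\C z$ and $\bar\Omega=\wedge\bar L^*\subset\Omega$, and choose $\zeta\in L^*$ with $\zeta(z)=1$. Then $\Omega=\bar\Omega\oplus\bar\Omega\zeta$ and $d\zeta\in\bar\Omega$. If $W=X\oplus\zeta X$, we have $\Omega\otimes X=\bar\Omega\otimes W$. So $D-f$ makes $W$ a twisted complex over $\bar L$, and by definition
$$
Sp(W)=\{g : f+g\in Sp(X)\},
$$
where $g$ runs over the characters of $\bar L$.

Let $\Phi\colon\cD(\bar L)\to\cD(L)$ be the triangulated functor which extends scalars from $\bar\Omega$ to $\Omega$ and then adds $f$ to the differential. It preserves underlying complexes and small perturbations, and it sends scalar complexes of weight $g$ to scalar complexes of weight $f+g$. Hence $\Phi^{-1}(\cT)$ is saturated, and the inductive hypothesis gives $\Phi(W)\in\cT$.

Finally, $\Phi(W)\cong X_t$. Indeed, $\Omega\otimes_{\bar\Omega}\Omega$ is obtained from its first factor by adjoining the closed exterior variable $\theta=1\otimes\zeta-\zeta\otimes1$, and its second factor is embedded by $\omega\mapsto\omega+\theta\iota_z\omega$. Extension of scalars therefore transforms $d+A-f$ into $d+A-f+\theta(Z-t)$.

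\smallskip
\emph{Step 2: small rectangles.}

If $T$ is an operator on a Banach space $B$, define $X_T$ like $X_t$, with $X\widehat\otimes B$ in place of $X$ and $1\otimes T$ in place of $t$. Take $B=\ell^1$. The functor $\widehat\otimes\,\ell^1$ preserves exactness, so all shifts of $X\widehat\otimes\ell^1$ have their spectrum in $K$. By Step 1, all shifts of $X_T$ belong to $\cT$ when $T$ is a scalar.

Fix an open square $Q_0\subset\C$ containing the spectrum of $Z$ in $\cH^0(X,X)$. By (iii) and the compactness of $\overline{Q_0}$, there is $\delta>0$ such that
$$
X_T[j]\in\cT\quad(j=-1,0,1)\qquad\text{if }\|T-t\|<\delta\text{ for some }t\in\overline{Q_0}.
$$

For a bounded open set $Q$, let $A^1(Q)$ be the space of integrable holomorphic functions on $Q$. Put $\Psi(Q)=X_T$, where $T$ is multiplication by the coordinate on $A^1(Q)$. The space $A^1$ of the disc is isomorphic to $\ell^1$ \cite{LP}. If $Q$ is a rectangle, $A^1(Q)$ is isometric to it by $g\mapsto(g\circ\varphi)\varphi'^2$, where $\varphi$ is a conformal map. So the constant of the isomorphism $A^1(Q)\cong\ell^1$ does not depend on $Q$. Consequently $\Psi(Q)[j]\in\cT$ for $j=-1,0,1$ and all rectangles $Q\subseteq Q_0$ of sufficiently small diameter.

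\smallskip
\emph{Step 3: gluing.}

Let $Q=I\times J$ be an open rectangle. Cover $I$ by a finite chain of short open subintervals, of which only consecutive ones meet. Let $I_1$ and $I_2$ be the unions of the odd and of the even ones, and put $Q_i=I_i\times J$. We claim that
$$
0\to A^1(Q)\to A^1(Q_1)\oplus A^1(Q_2)\to A^1(Q_1\cap Q_2)\to0
$$
is a split exact sequence of Banach spaces. Take a smooth function $\chi$ on $\overline I$ which is $1$ near $I\setminus I_2$ and $0$ near $I\setminus I_1$, and regard it as a function on $Q$. For $g\in A^1(Q_1\cap Q_2)$ let $u$ be the Cauchy transform of $g\bar\partial\chi$, so that $\bar\partial u=g\bar\partial\chi$. The Cauchy transform is bounded on $L^1(Q)$. Hence $g\mapsto((1-\chi)g+u,\,-\chi g+u)$ is a bounded section of the difference map.

We obtain a triangle
$$
\Psi(Q_1\cap Q_2)[-1]\to\Psi(Q)\to\Psi(Q_1)\oplus\Psi(Q_2)\to\Psi(Q_1\cap Q_2).
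$$
Here $Q_1$, $Q_2$ and $Q_1\cap Q_2$ are finite disjoint unions of narrow rectangles. By Step 2 and (ii), $\Psi(Q)[j]\in\cT$ for $j=0,1$, whenever $Q\subseteq Q_0$ and $J$ is short. The same argument in the other direction gives $\Psi(Q_0)[1]\in\cT$.

\smallskip
\emph{Step 4: $X[-1]\cong\theta X$ is a direct summand of $\Psi(Q_0)$.}

Define $i\colon\theta X\to\Psi(Q_0)$ and $r\colon\Psi(Q_0)\to\theta X$ by
$$
i(\theta v)=\theta v\otimes1,\qquad r(v\otimes g)=0,\qquad r(\theta v\otimes g)=\theta\,g(Z)v,
$$
where $g(Z)$ is given by the Cauchy integral. Both maps commute with the differentials, and $ri=1$. By (i), $X\in\cT$.
\end{proof}

Our first application extends Rosenblum's theorem \cite{R}.

\begin{thm}[Separation]\label{sep}
If $Sp(X)\cap Sp(Y)=\emptyset$, then $\Hom_{\cD(L)}(X,Y[r])=0$ for all $r$. In particular, there is no nonzero bounded module map between Banach modules with disjoint spectra.
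\end{thm}

\begin{proof}
We may suppose that $r=0$ and that $Y$ is bounded. Let $\cT$ be the class of all $X$ with $\Hom_{\cD(L)}(X,Y)=0$. It satisfies (i) and (ii).

To prove (iii), let $X$ be bounded with all its shifts in $\cT$, and let $C=P\oplus X$ be an exact enlargement. By Proposition \ref{lift}, both $\cH(P,C)$ and $\cH(P,Y)$ are exact. Fix a sufficiently negative $m$, such that $Y$ vanishes in degrees $\le m+3$, and a small $\rho$. By Propositions \ref{stab} and \ref{usc}, each small perturbation $X'$ has an exact enlargement whose quotient $P'\cong X'[1]$ is $(m,\rho)$-close to $P$.

In degrees $\le3$, all the components of $\cH(P',Y)$ have level $>m$. In these degrees $\cH(P',Y)$ and $\cH(P,Y)$ thus consist of the same Banach spaces, and by \eqref{lev} the differentials between them differ by $O(\rho)$. By (O),
$$
\Hom_{\cD(L)}(X',Y)=H^1\cH(P',Y)=0 .
$$

Now let $X$ be a scalar complex of weight $f\notin Sp(Y)$. Take a projective resolution $G$ of its underlying complex, by Proposition \ref{compl} for the zero Lie algebra, and give it the differential $d+A^{(0)}+f$. Then $G\cong X$, and $\cH(G,Y)$ is the complex of operators from $(G,A^{(0)})$ to the exact complex $(\Omega\otimes Y,D_Y-f)$. It is exact, by Proposition \ref{lift} for the zero Lie algebra. So $X\in\cT$, and Theorem \ref{gen} applies with $K$ the complement of $Sp(Y)$.
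\end{proof}

\begin{thm}[Idempotent theorem]\label{shilov}
Let $L$ be nilpotent and let $E$ be a Banach $L$-module. Suppose that $Sp(L,E)=K_1\cup K_2$, with $K_1$ and $K_2$ closed and disjoint. Then there are unique closed submodules $E_1$ and $E_2$ such that
$$
E=E_1\oplus E_2,\qquad Sp(L,E_i)=K_i .
$$
They are invariant under every bounded operator which commutes with $L$.
\end{thm}

\begin{proof}
Choose disjoint open sets $U_i\supseteq K_i$. Let $\cT$ be the class of direct summands in $\cD(L)$ of objects $X_1\oplus X_2$ with $Sp(X_i)\subseteq U_i$. It satisfies (i), and it contains the scalar complexes with weight in $K_1\cup K_2$.

To prove (ii), we add direct summands and suppose that $X=X_1\oplus X_2$ and $Z=Z_1\oplus Z_2$, with $Sp(X_i)\cup Sp(Z_i)\subseteq U_i$. By Theorem \ref{sep} the morphism $Z\to X[1]$ is diagonal. Hence $Y\cong Y_1\oplus Y_2$, where $Y_i$ is an extension of $Z_i$ by $X_i$, and $Sp(Y_i)\subseteq U_i$.

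To prove (iii), we add a bounded summand, which we leave unperturbed, and suppose that $X\cong X_1\oplus X_2$. Take a projective $G\cong X_1$, represent the inclusion of $X_1$ by a cocycle of $\cH^0(G,X)$, and let $C$ be its cone. This is an enlargement of $X$ with $P=G[1]$ and $C\cong X_2$. Thus $Sp(P)\subseteq U_1$ and $Sp(C)\subseteq U_2$. By Theorem \ref{sep} and Proposition \ref{lift}, $\cH(P,C)$ is exact. By Propositions \ref{stab} and \ref{usc}, each small perturbation $X'$ of $X$ lies in a triangle
$$
P'[-1]\to X'\to C'\to P',\qquad Sp(P')\subseteq U_1,\quad Sp(C')\subseteq U_2 .
$$
Its last morphism is zero by Theorem \ref{sep}. Therefore $X'\cong P'[-1]\oplus C'\in\cT$.

By Theorem \ref{gen}, $E\in\cT$. So $1_E=p_1+p_2$, where $p_i$ factors through an object $X_i$ with $Sp(X_i)\subseteq U_i$. As we saw in section 2, the $p_i$ are bounded module maps. The products $p_1p_2$ and $p_2p_1$ factor through morphisms between $X_1$ and $X_2$, so they vanish. Thus the $p_i$ are complementary projections.

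Put $E_i=p_iE$. The identity of $E_i$ factors through $X_i$, whence $Sp(L,E_i)\subseteq U_i$. Since the union of these two spectra is $K_1\cup K_2$, we get $Sp(L,E_i)=K_i$. Uniqueness and invariance follow from the last assertion of Theorem \ref{sep}.
\end{proof}

\section{The idempotent theorem for arbitrary Lie algebras}

In this section $L$ is any finite dimensional complex Lie algebra. Let $\fr$ be its radical, $\fn=[L,\fr]$, and $\fs$ a Levi subalgebra. Let $\fh$ be a Cartan subalgebra of the centralizer $\fr^{\fs}$ of $\fs$ in $\fr$, and put $\fl=\fs\oplus\fh$. As $\fr=\fr^{\fs}+[\fs,\fr]$ and $\fr^{\fs}=\fh+[\fr^{\fs},\fr^{\fs}]$, we have $L=\fl+\fn$.

Let $\widehat L$ be the set of classes of finite dimensional simple $L$-modules. These are annihilated by the nilpotent ideal $\fn$. They are the modules $\tau\otimes\C(f)$, with $\tau\in\widehat{\fs}$ and $f$ a character of $L$. We give $\widehat L$ the product topology, $\widehat{\fs}$ being discrete.

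A Banach $\fs$-module is the union of its finite dimensional submodules \cite[\S30]{BS}. Only finitely many types can occur, since the weights are bounded. Hence a Banach $\fl$-module is a finite sum
\begin{equation}\label{iso}
E=\bigoplus_\tau\tau\otimes E_\tau,\qquad E_\tau=\Hom_{\fs}(\tau,E),
\end{equation}
where the $E_\tau$ are Banach $\fh$-modules.

\begin{pro}\label{quasi}
If $E$ is a Banach $L$-module, each point of $Sp(\fh,E_\tau)$ extends uniquely to a character of $L$.
\end{pro}

\begin{proof}
The characters of $L$ are the linear forms on $\fr/\fn=\fh/(\fh\cap\fn)$. By \eqref{fwd}, it suffices to see that the elements of $\fn$ are quasinilpotent on $E$. We use two results of \cite[Section 4]{BL}: the derived algebra of a solvable algebra acts by quasinilpotent operators, and so does a nilpotent algebra whose spectrum is $\{0\}$. The first one, applied to $\fr+\C y$, shows that $[y,\fr]$ consists of quasinilpotent operators for each $y\in L$. These subspaces span $\fn$, so $Sp(\fn,E)\subseteq\{0\}$ by \eqref{fwd}, and the second result applies.
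\end{proof}

\begin{df}
If $E$ is a Banach $L$-module, $\Sigma(L,E)$ is the set of all $\tau\otimes\C(f)\in\widehat L$ such that $f|\fh\in Sp(\fh,E_\tau)$.
\end{df}

By Proposition \ref{quasi}, this set is compact, and it is not empty if $E\neq0$. If $\dim E<\infty$, it is the set of composition factors of $E$. It does not depend on $\fs$ and $\fh$, because any two choices are conjugate by an inner automorphism, which is implemented on every Banach module. For solvable $L$ it is the spectrum of \cite{Be}. A different spectrum with values in $\widehat L$, which extends $Sp$, was defined by Bilich \cite{Bi}.

\begin{thm}\label{general}
Let $K_1$ and $K_2$ be disjoint compact subsets of $\widehat L$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Ext^1_L(M_1,M_2)=0$ for all $M_1\in K_1$ and $M_2\in K_2$.
\item[(b)] No $M_2\in K_2$ is a composition factor of $(\fn/[\fn,\fn])\otimes M_1$ with $M_1\in K_1$.
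\item[(c)] Every Banach module $E$ with $\Sigma(L,E)\subseteq K_1\cup K_2$ has a closed submodule $E_1$ such that $\Sigma(L,E_1)\subseteq K_1$ and $\Sigma(L,E/E_1)\subseteq K_2$.
\end{enumerate}
Moreover, every such $E$ is a direct sum of closed submodules $E_1$ and $E_2$ with $\Sigma(L,E_i)\subseteq K_i$ if and only if {\rm(a)} holds for both orderings of $K_1$ and $K_2$. This decomposition is unique.
\end{thm}

\begin{proof}
Recall that a finite dimensional $\fl$-module is a direct sum of primary components, each of which has only one type of composition factor. Recall also that tensor products of simple $\fl$-modules are semisimple.

Suppose that (b) fails. Then there are a composition factor $N$ of the $\fl$-module $\fn/[\fn,\fn]$ and a nonzero $\fl$-map $N\to\Hom(M_1,M_2)$. As $N$ is also a quotient of $\fn/[\fn,\fn]$, we get a nonzero $\fl$-map $c\colon\fn\to\Hom(M_1,M_2)$ which vanishes on $[\fn,\fn]$. It vanishes on $\fl\cap\fn\subseteq\fh$ too, since all composition factors of $\fh$ are trivial and none of $\Hom(M_1,M_2)$ is. Extended by zero on $\fl$, it becomes a $1$-cocycle of $L$. It is not a coboundary, for coboundaries vanish on $\fn$. Thus (a) implies (b).

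Assume (b), and let $E$ be as in (c). By \eqref{iso} and Theorem \ref{shilov}, $E=E_1\oplus E_2$ as an $\fl$-module, with $\Sigma(\fl,E_i)\subseteq K_i$. By \eqref{iso} and Theorem \ref{sep}, there is no nonzero bounded map between $\fl$-modules whose sets $\Sigma$ are disjoint. In particular, the decomposition is unique.

Let $\fm$ be the sum of those primary components of $\fn$ whose types occur in $\fn/[\fn,\fn]$. Then $\fm+[\fn,\fn]=\fn$, so $\fm$ generates the nilpotent algebra $\fn$. If $N=\nu\otimes\C(g)$ is a composition factor of $\fm$, then
$$
N\otimes E_1=\bigoplus_\tau(\nu\otimes\tau)\otimes (E_1)_\tau(g).
$$
Using a composition series of $\fm$, we conclude that each point of $\Sigma(\fl,\fm\otimes E_1)$ is a composition factor of some $N\otimes M_1$ with $M_1\in K_1$. By (b), it is not in $K_2$. Therefore the $\fl$-map $\fm\otimes E_1\to E\to E_2$, given by the action followed by the projection, is zero. So $E_1$ is invariant under $\fm$ and $\fl$, and hence under $L$. This proves (c). If (b) also holds for the other ordering, $E_2$ is invariant too.

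Finally, a nonsplit extension $0\to M_2\to E\to M_1\to0$ has no submodule isomorphic to $M_1$. Thus (c) implies (a), and (a) is necessary for both orderings in the last assertion.
\end{proof}

We now return to the spectrum $Sp$. Let $L$ be solvable, so that $\fh$ is a Cartan subalgebra of $L$. Let $\Gamma$ be the group generated by the roots of $L$, that is, by the characters which occur in its adjoint representation.

\begin{pro}\label{comp}
For each Banach $L$-module $E$ there is a finite set $\Gamma_0\subseteq\Gamma$ such that $Sp(L,E)\subseteq\Sigma(L,E)+\Gamma_0$ and $\Sigma(L,E)\subseteq Sp(L,E)+\Gamma_0$.
\end{pro}

\begin{proof}
Take ideals $0=I_0\subset\dots\subset I_n=L$ with $\dim I_j=j$. Put $L_j=\fh+I_j$, and let $\Sigma_j$ be the set of characters $f$ of $L$ with $H^*(L_j,E(-f))\ne0$. Then $\Sigma_0=\Sigma(L,E)$. By Poincar\'e duality, $Sp(L,E)$ is the translate of $\Sigma_n$ by $\operatorname{tr}\operatorname{ad}\in\Gamma$. So it suffices to compare $\Sigma_j$ with $\Sigma_{j+1}$ when $L_{j+1}\ne L_j$.

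In that case the root $\alpha$ of $I_{j+1}/I_j$ is not zero, since $\fh$ is the zero weight component of $L$. Restriction of cochains gives an exact sequence of complexes
$$
0\to C^{*-1}(L_j,E(-f-\alpha))\to C^*(L_{j+1},E(-f))\to C^*(L_j,E(-f))\to0 .
$$
Hence $\Sigma_{j+1}\subseteq\Sigma_j\cup(\Sigma_j-\alpha)$, and all the $\Sigma_j$ are bounded. Conversely, let $f\in\Sigma_j$, and let $k$ be the largest integer such that $f+k\alpha\in\Sigma_j$. The same sequence shows that $f+k\alpha\in\Sigma_{j+1}$, and $0\le k\le\operatorname{diam}\Sigma_j/\|\alpha\|$.
\end{proof}

\begin{thm}\label{solv}
Let $L$ be solvable and $Sp(L,E)=K_1\cup K_2$, where $K_1$ and $K_2$ are closed and $(K_1+\Gamma)\cap K_2=\emptyset$. Then $E=E_1\oplus E_2$, with closed submodules $E_i$ such that $Sp(L,E_i)=K_i$.
\end{thm}

\begin{proof}
The compact sets $K_i+\Gamma_0$ are disjoint and cover $\Sigma(L,E)$. The preceding proof, applied to the trivial module, shows that $\Ext^1_L(\C(f),\C(g))=H^1(L,\C(g-f))$ vanishes unless $f-g\in\Gamma$. Theorem \ref{general} gives $E=E_1\oplus E_2$ with $\Sigma(L,E_i)\subseteq K_i+\Gamma_0$. By Proposition \ref{comp}, $Sp(L,E_i)\subseteq(K_i+\Gamma)\cap Sp(L,E)=K_i$, and equality follows.
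\end{proof}

In this theorem $\Gamma$ cannot be replaced by a finite set depending only on $L$. Let $L$ be the two dimensional algebra with $[a,b]=b$, acting on $\C^k$ with $a$ diagonal and $b$ a nilpotent Jordan block. This module is indecomposable. Its spectrum consists of two points, which come from the kernel and the cokernel of $b$ and differ by $k$ times the nonzero root.

\section{Some consequences}

From now on $L$ is again nilpotent. We first show that the spectrum is determined by a few of its formal properties. This applies in particular to commuting operators.

\begin{thm}\label{axiom}
The spectrum $Sp$ is the only rule $\sigma$ which assigns a set of characters to each object of $\cD(L)$ and has the following properties.
\begin{enumerate}
\item[(1)] It is invariant under isomorphisms and shifts, $\sigma(X\oplus Y)=\sigma(X)\cup\sigma(Y)$, and $\sigma(Y)\subseteq\sigma(X)\cup\sigma(Z)$ for each triangle $X\to Y\to Z\to X[1]$.
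\item[(2)] If $X$ is bounded and $U\supseteq\sigma(X)$ is open, then $\sigma(X')\subseteq U$ for all sufficiently small perturbations $X'$ of $X$.
\item[(3)] If $X$ is a scalar complex of weight $f$, then $\sigma(X)$ is empty when $X$ is exact, and it is $\{f\}$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
We saw in section 2 that $Sp$ has these properties. If $\sigma$ has them and $U$ is open, the class $\{X:\sigma(X)\subseteq U\}$ is saturated. By Theorem \ref{gen}, $\sigma(X)$ lies in every open set containing $Sp(X)$. Thus $\sigma(X)\subseteq Sp(X)$.

We prove the opposite inclusion by induction on $\dim L$, the case $L=0$ being (3). Let $X$ be bounded and $f\in Sp(X)$. Put $t=f(z)$ and use the notation of Step 1 of Theorem \ref{gen}. The rule $Y\mapsto\{g:f+g\in\sigma(\Phi(Y))\}$ satisfies (1)--(3) over $\bar L$, and $0\in Sp(W)$. Hence $f\in\sigma(\Phi(W))=\sigma(X_t)$, and $\sigma(X_t)\subseteq\sigma(X)$ by (1).
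\end{proof}

\begin{pro}
Let $E'$ be a closed submodule of $E$. If $Sp(L,E')$ and $Sp(L,E/E')$ are disjoint, then $E'$ has a closed invariant complement.
\end{pro}

\begin{proof}
The cone of $E'\to E$ is isomorphic to $E/E'$ in $\cD(L)$. The connecting morphism $E/E'\to E'[1]$ is zero by Theorem \ref{sep}. So $E\to E/E'$ has a section in $\cD(L)$, which is a bounded module map.
\end{proof}

\begin{pro}
Let $f$ be an isolated point of $Sp(L,E)$. Then $E=E_f\oplus E'$, where $E_f\neq0$, each $x-f(x)$ is quasinilpotent on $E_f$, and $f\notin Sp(L,E')$. If $H_*(L,E(-f))$ is finite dimensional, then so is $E_f$, and $f$ is a joint eigenvalue.
\end{pro}

\begin{proof}
The first assertion follows from Theorem \ref{shilov} and the second result of \cite{BL} quoted in Proposition \ref{quasi}. For the other one, let $\widetilde B$ denote the quotient of $\ell^\infty(B)$ by the precompact sequences. The functor $B\mapsto\widetilde B$ turns bounded complexes of Banach spaces with finite dimensional homology into exact complexes, see \cite{M}. Hence $Sp(L,\widetilde{E_f})$ is empty. Thus $\widetilde{E_f}=0$, which means that $\dim E_f<\infty$. Engel's theorem gives the eigenvector.
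\end{proof}

Next we extend a theorem of Newburgh \cite{N}.

\begin{pro}
Let $\pi_k$ be representations of $L$ on $E$ which converge in norm to $\pi$. Let $K_1$ be a nonempty open and closed part of the spectrum of $\pi$. Then each neighbourhood of $K_1$ meets the spectrum of $\pi_k$ for all large $k$. In particular, the spectrum is continuous at every representation whose spectrum is totally disconnected.
\end{pro}

\begin{proof}
Take disjoint open neighbourhoods $U_1$ of $K_1$ and $U_2$ of the rest of the spectrum, with $U_1$ as small as we wish. Let $L$ act on the space $c(E)$ of convergent sequences $(v_k)_{k\ge k_0}$ by $(\pi_k(x)v_k)$. The constant action $\pi$ on $c(E)=c_0(E)\oplus E$ has the same spectrum as $\pi$. So, by Proposition \ref{usc}, $Sp(L,c(E))\subseteq U_1\cup U_2$ if $k_0$ is large.

Write $c(E)=B_1\oplus B_2$ and $E=E_1\oplus E_2$ as in Theorem \ref{shilov}. The limit map is a surjective module map, so by Theorem \ref{sep} it sends $B_1$ onto $E_1\neq0$. Hence $B_1$ contains a sequence with nonzero limit. For large $k$, evaluation at $k$ is then a nonzero module map $B_1\to(E,\pi_k)$. By Theorem \ref{sep}, the spectrum of $\pi_k$ meets $Sp(L,B_1)\subseteq U_1$. Together with upper semicontinuity, this gives the last assertion.
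\end{proof}

Finite dimensionality of the Lie algebra is not essential in Theorem \ref{shilov}. Let $L$ be a locally nilpotent Lie algebra of operators, of any dimension. Let $Sp(L,E)$ be the set of linear forms whose restriction to each finite dimensional subalgebra $L'$ belongs to $Sp(L',E)$, with the topology of pointwise convergence.

\begin{pro}
Theorem \ref{shilov} holds for locally nilpotent Lie algebras.
\end{pro}

\begin{proof}
A subalgebra of a finite dimensional nilpotent algebra is reached by a chain of subalgebras, each an ideal in the next, so the projection property holds for it. By compactness, $Sp(L,E)$ maps onto each $Sp(L',E)$, and for some $L'$ the images of $K_1$ and $K_2$ are disjoint. For every finite dimensional $L''\supseteq L'$, Theorem \ref{shilov} gives a decomposition of $E$. By the projection property and uniqueness, it coincides with the one given by $L'$. This decomposition is therefore invariant under $L$, and it has the required spectra.
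\end{proof}

\begin{rema}\rm
Theorem \ref{shilov} settles, for locally constant functions, the problem of a functional calculus on an arbitrary neighbourhood of the spectrum. Our argument depends on the fact that a spectral projection commutes with $L$ and is unique. It makes no claim about other holomorphic functions on such a neighbourhood.
\end{rema}

\end{document}
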